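# The heterogeneous Hennessy–Milner theorem without distinguishing formulae

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nora, Rot, Schröder and Wild proved that, between finitely branching coalgebras of two different functors, the similarity induced by pairs of monotone modalities coincides with inclusion of positive modal theories. We give a proof that constructs no distinguishing formulae. The image of a set under theory inclusion is, by definition, a union of intersections of definable sets. On a finite set of successors it is therefore definable, and the theorem follows by one chain of implications. The same argument works under a hypothesis weaker than finite branching.

## 1. The theorem

Bold letters denote tuples. Operations and inclusions on tuples are componentwise.

An *$n$-ary predicate lifting* ($n\ge 0$) for a set functor $F$ is a family of maps $\lambda_X\colon(2^X)^n\to 2^{FX}$ that is *natural*: for $f\colon X\to Y$ and $t\in FX$,
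$$
Ff(t)\in\lambda_Y(\mathbf B)\iff t\in\lambda_X(f^{-1}[\mathbf B]).
$$
It is *monotone* if every $\lambda_X$ preserves inclusions. Fix the following data:

- set functors $F$ and $G$;
- a set $\Lambda$ of pairs $m=(\lambda,\mu)$ of monotone predicate liftings of equal arity, with $\lambda$ for $F$ and $\mu$ for $G$;
- coalgebras $\gamma\colon C\to FC$ and $\delta\colon D\to GD$, where we may take $C$ and $D$ to be disjoint.

The coalgebra $C$ is *finitely branching* if each $\gamma(x)$ equals $Fi(t)$ for some inclusion $i\colon C_0\hookrightarrow C$ of a finite subset and some $t\in FC_0$. The same definition applies to $D$.

For $m=(\lambda,\mu)\in\Lambda$ and a tuple $\mathbf U$ of subsets of $C\cup D$, write
$$
m(\mathbf U)=\{x\in C\mid\gamma(x)\in\lambda_C(\mathbf U\cap C)\}\ \cup\ \{y\in D\mid\delta(y)\in\mu_D(\mathbf U\cap D)\}.
$$

A relation $r\subseteq C\times D$ is a *$\Lambda$-simulation* if, whenever $x\mathrel r y$,
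$$
x\in m(\mathbf A)\implies y\in m(r[\mathbf A])
$$
for all $m\in\Lambda$ and all tuples $\mathbf A$ of subsets of $C$. Here $r[A]$ is the relational image of $A$. This is simulation for the Kantorovich connector $L_\Lambda$ of [1], with the definition written out. Two states are *$\Lambda$-similar* if some $\Lambda$-simulation relates them.

*Formulae* are given by
$$
\varphi::=\bot\mid\top\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid m(\varphi_1,\dots,\varphi_n)\qquad(m\in\Lambda\text{ of arity }n).
$$
Their extensions $[\![\varphi]\!]\subseteq C\cup D$ are defined by the usual propositional clauses and $[\![m(\boldsymbol\varphi)]\!]=m([\![\boldsymbol\varphi]\!])$. Thus $m$ is read as $\lambda$ in $C$ and as $\mu$ in $D$. We write $w\models\varphi$ for $w\in[\![\varphi]\!]$. *Theory inclusion* is the relation
$$
R=\{(x,y)\in C\times D\mid\text{every formula true at }x\text{ is true at }y\}.
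$$

**Theorem 1** (the Expressiveness Theorem of [1, §6]). *Let $C$ and $D$ be finitely branching. Then $x\in C$ and $y\in D$ are $\Lambda$-similar if and only if $x\mathrel R y$.*

There is no restriction on the functors, on the sizes of $\Lambda$, $C$ and $D$, or on the finite arities.

## 2. Previous proofs and what is new

Theorem 1 descends from the theorem of Hennessy and Milner [2] and its coalgebraic versions for a single functor [3, 4, 5]. That simulations preserve formulae is a standard induction; see Gorín and Schröder [6]. The substance is that $R$ is a simulation.

To describe the known arguments, take $m$ unary, $x\mathrel R y$ and $x\in m(A)$. Let $C_0$ and $D_0$ be the finite sets that finite branching provides for $x$ and $y$.

**The original proof** [1, Appendix] is by contradiction. It forms the family $\mathfrak A$ of all $B\subseteq D_0$ with $y\in m(B)$. In each $B$ it picks a state $y_B\notin R[A\cap C_0]$. For each $u\in A\cap C_0$ it then picks a formula $\varphi_{u,B}$ true at $u$ and false at $y_B$. Finally it shows that $\bigvee_u\bigwedge_B\varphi_{u,B}$ defines on $D_0$ a member $B$ of $\mathfrak A$, and obtains a contradiction at the corresponding $y_B$.

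**The pairwise proof** is the shortest earlier argument I know. It is the classical method of [2] adapted to this setting, and I regard it as folklore. For each $u\in A\cap C_0$ and $v\in D_0\setminus R[A]$, one picks a formula $\varphi_{u,v}$ true at $u$ and false at $v$. One checks that $\bigvee_u\bigwedge_v\varphi_{u,v}$ holds throughout the first set and fails throughout the second. One then applies monotonicity on each side.

**Recent work** also proceeds through distinguishing formulae. Forster et al. [7] compute them for threshold-based distances. Guthmann et al. [8] prove a quantale-valued heterogeneous Hennessy–Milner theorem, by what they describe as a more immediate construction of distinguishing formulae. I have seen only excerpts of [8] and rely on that description.

**What is new.** The proof below removes the selection, assembly and verification of distinguishing formulae. It never considers a pair of states outside $R$. Section 4 uses the same argument to weaken the hypothesis of Theorem 1.

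The ingredients are classical. Writing an upward closure as a union of intersections belongs to the theory of rings of sets [9]. It also underlies the familiar characterization of bisimilarity by infinitary logic. Beohar et al. [10] use it for transition systems, together with a compatibility proof and a fixpoint transfer along a Galois connection. The observation here is that restricting this expression to a finite set already does all the work, for arbitrary modalities.

## 3. Proof of Theorem 1

### Theory inclusion is a simulation

For $A\subseteq C$, put
$$
A^*=\bigcup_{a\in A}\ \bigcap_{\varphi\,:\,a\models\varphi}[\![\varphi]\!].
$$
Clearly $A\subseteq A^*$, and $A^*\cap D=R[A]$ is the definition of $R$. Moreover:

> **(∗)** On any finite $S\subseteq C\cup D$, the set $A^*$ agrees with the extension of some formula.

Indeed, the sets $[\![\varphi]\!]\cap S$ include $\emptyset$ and $S$ and are closed under binary unions and intersections. There are only finitely many of them, so they are closed under arbitrary unions and intersections. Hence $A^*\cap S$ is one of them.

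Now let $x\mathrel R y$, let $m=(\lambda,\mu)\in\Lambda$, and let $\mathbf A$ be a tuple of subsets of $C$. Write $\gamma(x)=Fi(t)$, where $i\colon C_0\hookrightarrow C$ and $C_0$ is finite. By naturality, $x\in m(\mathbf U)$ if and only if $t\in\lambda_{C_0}(\mathbf U\cap C_0)$. The same applies to $y$ with a finite $D_0\subseteq D$. So the membership of $x$ and of $y$ in $m(\mathbf U)$ depends only on $\mathbf U\cap S$, where $S=C_0\cup D_0$.

By (∗), take formulae $\boldsymbol\psi$ whose extensions agree with $\mathbf A^*$ on $S$. Then
$$
\begin{aligned}
x\in m(\mathbf A)
&\implies x\in m(\mathbf A^*) &&\text{(monotonicity)}\\
&\implies x\models m(\boldsymbol\psi) &&\text{(agreement on }S)\\
&\implies y\models m(\boldsymbol\psi) &&(x\mathrel R y)\\
&\implies y\in m(\mathbf A^*) &&\text{(agreement on }S)\\
&\implies y\in m(R[\mathbf A]) &&(\mathbf A^*\cap D=R[\mathbf A]).
\end{aligned}
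$$
Thus $R$ is a $\Lambda$-simulation.

### Every simulation is contained in theory inclusion

This is the standard induction. Let $r$ be a $\Lambda$-simulation. We show by induction on $\varphi$ that $x\mathrel r y$ and $x\models\varphi$ imply $y\models\varphi$. The propositional cases are immediate. If $x\models m(\boldsymbol\varphi)$, then $x\in m(\mathbf A)$ for $\mathbf A=[\![\boldsymbol\varphi]\!]\cap C$, so $y\in m(r[\mathbf A])$. The induction hypothesis gives $r[\mathbf A]\subseteq[\![\boldsymbol\varphi]\!]$, so $y\models m(\boldsymbol\varphi)$ by monotonicity. ∎

### Comparison

The table compares the three proofs that $R$ is a simulation. All three use naturality in the same way to pass to finite sets.

| | Original | Pairwise | Here |
|---|---|---|---|
| Argument by contradiction | yes | no | no |
| Reasons about pairs outside $R$ | yes | yes | no |
| Families of separating witnesses | $y_B$ and $\varphi_{u,B}$ | $\varphi_{u,v}$ | none |
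| Explicit formula to build and verify | yes | yes | no |
| Appeals to monotonicity | 3 | 2 | 1 |

The earlier proofs are already short. The gain is that their one real construction is replaced by the fact that a finite set has finitely many subsets. If (∗) is unwound, $\psi$ is again a disjunction of conjunctions, but the proof needs nothing about its shape. For computing formulae, an explicit construction remains preferable.

## 4. Beyond finite branching

Since (∗) holds for every finite $S$, we may choose $S$ after $m$ and $\mathbf A$. Say that a statement $w\in m(\mathbf U)$, or $w\notin m(\mathbf U)$, has a *finite witness* if there is a finite $S\subseteq C\cup D$ such that the statement remains true whenever $\mathbf U$ is replaced by a tuple that agrees with it on $S$.

**Theorem 2.** *Suppose that, for all $m\in\Lambda$ and all $\mathbf U$,*

1. *every true statement $x\in m(\mathbf U)$ with $x\in C$ has a finite witness;*
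2. *every true statement $y\notin m(\mathbf U)$ with $y\in D$ has a finite witness.*

*Then $\Lambda$-similarity coincides with theory inclusion.*

*Proof.* Neither (∗) nor the induction in Section 3 uses finite branching. Let $x\mathrel R y$ and $x\in m(\mathbf A)$, so that $x\in m(\mathbf A^*)$. Suppose $y\notin m(\mathbf A^*)$, and apply (∗) to the union of the finite witnesses of these two statements. This gives $\boldsymbol\psi$ with $x\models m(\boldsymbol\psi)$ and $y\not\models m(\boldsymbol\psi)$, contrary to $x\mathrel R y$. Hence $y\in m(\mathbf A^*)$, that is, $y\in m(R[\mathbf A])$. ∎

One application in [1, §6] compares a labelled transition system $C$ with a probabilistic one $D$, in which each $\delta(y)$ is a discrete probability distribution on label–state pairs. For a fixed $\varepsilon\in[0,1]$, the set $\Lambda$ has one unary modality $m_l$ for each label $l$:
$$
\begin{aligned}
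x\in m_l(U)&\iff x\text{ has an }l\text{-successor in }U &&(x\in C),\\
y\in m_l(U)&\iff\delta(y)\bigl(\{l\}\times(U\cap D)\bigr)\ge\varepsilon &&(y\in D).
\end{aligned}
$$
The logical characterization is stated there for finitely branching $C$ and $D$. Both assumptions can be dropped. This parallels the known fact that the logical characterization of probabilistic bisimilarity needs no finite branching [11].

**Corollary 3.** *For this $\Lambda$, similarity coincides with theory inclusion between every labelled transition system and every discrete probabilistic labelled transition system.*

*Proof.* A single $l$-successor in $U$ witnesses $x\in m_l(U)$.

Suppose $y\notin m_l(U)$. Put $p(V)=\delta(y)(\{l\}\times(V\cap D))$, so that $p(U)<\varepsilon$. Since $\delta(y)$ is discrete, some finite $S\subseteq D$ satisfies $p(D\setminus S)<\varepsilon-p(U)$. If $V$ agrees with $U$ on $S$, then
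$$
p(V)\le p(U)+p(D\setminus S)<\varepsilon.
$$
So $S$ witnesses $y\notin m_l(U)$, and Theorem 2 applies. ∎
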